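\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\Lt}{(-\Delta)^{\frac t2}}
\newcommand{\wL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp global fractional Calder\'on--Zygmund regularity in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
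Let $s\in(0,1)$ and let $\Omega\subset\RN$, $N\ge2$, be bounded and open. We study the problem
$$\Ls u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega .$$
Under a two-sided corkscrew condition, we characterize the pairs $(t,p)$ for which it is well posed with $f\in L^{t-2s,p}(\Omega)$ and $u\in L^{t,p}(\RN)$. This yields a fractional Jerison--Kenig theorem, with the exact range for Lipschitz, $C^1$ and convex domains. For $f\in L^m(\Omega)$ we need no hypothesis on the boundary. We find all $(m,t,p)$ such that $u\in L^{t,p}(\RN)$ in every bounded open set. In a given open set, the scale invariant estimate of order $t<2s$ holds as soon as it holds for indicator functions of balls, with one true exception, $m=\frac N{2s}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper determines the global regularity of the solution to the fractional Poisson problem
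\begin{equation}\tag{P}\label{P}
\left\{\begin{aligned}\Ls u&=f&&\text{in }\Omega,\\ u&=0&&\text{in }\RN\setminus\Omega,\end{aligned}\right.
\end{equation}
when the boundary is rough. Throughout, $s\in(0,1)$, $N\ge2$, $1<p<\infty$, and $\Omega\subset\RN$ is a nonempty bounded open set. Nothing is assumed on $\partial\Omega$ unless we say so. The operator is
$$\Ls u(x)=\mathrm{p.v.}\int_{\RN}(u(x)-u(y))\,\nu(x-y)\,dy,\qquad \nu(z):=a_{N,s}|z|^{-N-2s},$$
normalized to have symbol $|\xi|^{2s}$. For $f\in L^1(\Omega)$, the solution to \eqref{P} is the potential $\G f:=\int_\Omega G(\cdot,y)f(y)\,dy$, where $G$ is the Green function of $\Omega$.

We consider two questions. The first is to decide when
\begin{equation}\tag{CZ}\label{CZ}
\|\Lt\G f\|_{L^p(\RN)}\le C\|f\|_{L^m(\Omega)}\qquad\text{for all }f\in L^m(\Omega).
\end{equation}
Abdellaoui, Fern\'andez, Leonori and Younes \cite{AFLY} obtained \eqref{CZ} in $C^2$ domains, for $s\le t<\min\{1,2s\}$ and $\frac1p>t-s+(\frac1m-\frac sN)_+$. The second question asks for the full gain of $2s$ derivatives: when is
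$$\A_{t,p}:\wL^{t,p}(\Omega)\to L^{t-2s,p}(\Omega),\qquad \A_{t,p}u:=(\Ls u)|_\Omega,$$
an isomorphism? These Bessel potential spaces are recalled under \textit{Function spaces} below.

The torsion function $\G1$ already shows which restrictions to expect. Put
$$t_\star(p):=\begin{cases}s-\frac12+\frac2p&\text{if }N=2\text{ and }s\ge\frac12,\\[2pt] \frac{1+2s}p&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{torsion}
We have $\G1\notin L^{t,p}(\RN)$:
\begin{itemize}
\item[i)] in a ball, if $t\ge s+\frac1p$;
\item[ii)] in some bounded Lipschitz domain, if $t>t_\star(p)$;
\item[iii)] in some bounded open set, if $tp>2s$, or if $tp=2s$ and $p<2$.
\end{itemize}
\end{proposition}

Part i) is classical, and ii) is essentially due to Ma and Yang \cite{MY}. Our results say that torsion functions, once localized, are the only boundary obstruction. Let $\delta(x):=\dist(x,\partial\Omega)$ and
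$$h(x,r)=h_\Omega(x,r):=r^{-2s}\,\G_{\Omega\cap B_r(x)}1\,(x),\qquad x\in\Omega,\ r>0,$$
where $\G_U$ is the Green operator of the open set $U$.

\begin{definition}
We denote by $\tau_\Omega(p)$ the supremum of the $t\in\R$ for which there is $C>0$ with
\begin{equation}\label{R}
\int_{\Omega\cap B_r(\xi)}\frac{h(x,r)^p}{\delta(x)^{tp}}\,dx\le Cr^{N-tp}\qquad\text{for all }\xi\in\partial\Omega,\ 0<r\le1 .
\end{equation}
We call $\Omega$ a \textit{corkscrew set} if there is $\kappa\in(0,1)$ such that, for all such $\xi$ and $r$, each of $B_r(\xi)\cap\Omega$ and $B_r(\xi)\setminus\Omega$ contains a ball of radius $\kappa r$.
\end{definition}

Lipschitz and NTA domains, such as the von Koch snowflake, are corkscrew sets. Our main result answers the second question in each such set.

\begin{theorem}\label{main}
Let $\Omega$ be a corkscrew set and $t\in\R$. Then $\A_{t,p}$ is an isomorphism if and only if
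\begin{equation}\label{range}
2s-\tau_\Omega(p')<t<\tau_\Omega(p),
\end{equation}
and this interval contains $\frac{2s}p$. Condition \eqref{range} is sufficient in every bounded open set, and under it $\A_{t,p}^{-1}$ is the continuous extension of $\G$ from smooth data.
\end{theorem}

Estimating $\tau_\Omega$, we obtain the counterpart for \eqref{P} of the theorem of Jerison and Kenig \cite{JK}.

\begin{theorem}\label{lip}
Let $\Omega$ be a bounded Lipschitz domain. Then $\tau_\Omega(p)=s+\frac1p$ for $p\le2$, and $t_\star(p)<\tau_\Omega(p)\le s+\frac1p$ for $p>2$. If $\Omega$ is $C^1$ or convex, then $\tau_\Omega(p)=s+\frac1p$ for all $p$. Moreover:
\begin{itemize}
\item[i)] In a bounded $C^1$ or convex domain, $\A_{t,p}$ is an isomorphism if and only if $s+\frac1p-1<t<s+\frac1p$.
\item[ii)] $\A_{t,p}$ is an isomorphism in every bounded Lipschitz domain if and only if
$$s+\tfrac1p-1<t<s+\tfrac1p\qquad\text{and}\qquad t_\star(p)-1\le t\le t_\star(p).$$
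\end{itemize}
\end{theorem}

We return to the first question. There the interior of $\Omega$ imposes the Sobolev condition
\begin{equation}\label{S}
\frac1m\le\frac1p+\frac{2s-t}N,\qquad\text{with strict inequality if }m=1 .
\end{equation}

\begin{theorem}\label{leb}
Let $0<t\le2s$ and $1\le m\le\infty$. Estimate \eqref{CZ} holds, with $C=C(s,t,p,m,\Omega)$,
\begin{itemize}
\item[i)] in every bounded $C^1$ or convex domain if and only if \eqref{S} holds and $t<s+\frac1p$;
\item[ii)] in every bounded Lipschitz domain if and only if \eqref{S} holds, $t<s+\frac1p$ and $t\le t_\star(p)$;
\item[iii)] in every bounded open set if and only if \eqref{S} holds and either $tp<2s$, or $tp=2s$ and $p\ge2$.
\end{itemize}
\end{theorem}

Our last result deals with the optimal exponent $m$ in one given set.

\begin{theorem}\label{test}
Let $0<t\le2s$, $m>1$ and $\frac1m=\frac1p+\frac{2s-t}N$.
\begin{itemize}
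\item[i)] In a corkscrew set, \eqref{CZ} holds if and only if $t<\tau_\Omega(p)$.
\item[ii)] Let $\Omega$ be any bounded open set, $t<2s$ and $m\ne\frac N{2s}$. Then \eqref{CZ} holds if and only if
\begin{equation}\label{T}
\|\Lt\G\one_B\|_{L^p(\RN)}\le C|B|^{1/m}\qquad\text{for all balls }B\subset\RN .
\end{equation}
\item[iii)] If $m=\frac N{2s}$ and $t<s$, some bounded open set satisfies \eqref{T} but not \eqref{CZ}.
\end{itemize}
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[a)] The case $t=2s$ is maximal regularity, $\|u\|_{L^{2s,p}(\RN)}\le C\|f\|_{L^p(\Omega)}$. It holds in all bounded Lipschitz domains exactly for $p<\frac1s$ when $s\ge\frac12$, and exactly for $p\le1+\frac1{2s}$ when $s<\frac12$.
\item[b)] Condition \eqref{range} is open in $t$. Real interpolation therefore gives the estimate from $B^{t-2s}_{p,q}$ to $B^t_{p,q}$ in the same range, which includes the scale $W^{t,p}$.
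\item[c)] As the Riesz transforms are bounded in $L^p$, one may replace $\Lt$ in \eqref{CZ} by the Riesz gradient $\nabla^t$.
\item[d)] Outside corkscrew sets we prove only the sufficiency of \eqref{range}.
\end{itemize}
\end{remark}

We now compare these statements with earlier work, beginning with regular boundaries. Grubb \cite{Gr} described the solution spaces in $C^\infty$ domains, and Abels and Grubb \cite{AG} did so under finite smoothness. Weighted maximal regularity is known in $C^{1,1}$ sets \cite{CKR} and in $C^{1,\gamma}$ sets \cite{DR}, in the latter with a larger range under convexity. We thus claim no novelty for the $C^2$ case of our theorems. For Reifenberg flat domains, Byun, Kim and Song \cite{BKS} proved $W^{t,p}$ estimates with $t<1$ and strict inequality in \eqref{S}.

In Lipschitz domains, the case $p=2$ is due to Borthagaray and Nochetto \cite{BN}. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} gave another approach to it, through a square estimate of Dahlberg type for the Green function. The work closest to ours is that of Ma and Yang \cite{MY}. For Lipschitz domains and $s\le t<\min\{2s,s+\frac12\}$, they prove the estimate from $L^m$ to $W^{t,p}$ when $m>1$, \eqref{S} holds and $t\le t_\star(p)$, and slightly beyond. They show that the threshold $t_\star$ is optimal, and for $t=s$ they give a sufficient reverse H\"older condition.

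Theorems \ref{main}--\ref{test} go further in four respects. The data may lie in the optimal space $L^{t-2s,p}(\Omega)$, for every $p$. All orders are covered, including $t\ge s+\frac12$ and $t\ge2s$. The conditions are necessary and sufficient in each single domain. Finally, the boundary need not be Lipschitz, and for Lebesgue data it may be arbitrary.

Here is the plan of the proofs. The boundary Harnack estimate of \cite{BKK} bounds $G$ by a product of two local torsion functions, in the spirit of \cite{Jak}. Condition \eqref{R} then gives a weighted $L^p$ bound for $\G$. We upgrade it to Bessel norms by a Whitney localization, as is customary in weighted Sobolev theory \cite{CKR,DR}. Conversely, an isomorphism forces \eqref{R} through Hardy's inequality, and \eqref{R} improves itself. A local model for such a criterion is Shen's characterization of $W^{1,p}$ estimates by reverse H\"older inequalities \cite{Sh}. In arbitrary open sets $\delta$ is no longer the right weight, and we work instead with the balayage of $f$ onto $\RN\setminus\Omega$. Condition \eqref{T} is modelled on the testing conditions of two-weight theory, see \cite{SW}.

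Sect.~\ref{s2} collects tools, and Sect.~\ref{s3} contains the estimates on the Green function. Theorems \ref{main} and \ref{lip} are proved in Sect.~\ref{s4}, and Theorems \ref{leb} and \ref{test} in Sect.~\ref{s5}. The counterexamples are in the two appendices.

\subsection*{Notation} We always write $\alpha:=2s-t$ and $p'=p/(p-1)$. The Riesz potential of order $\sigma\in(0,N)$ is $I_\sigma\mu=k_\sigma*\mu$, with $k_\sigma(x)=c_{N,\sigma}|x|^{\sigma-N}$. The Hardy--Littlewood maximal operator is $\mathcal M$, and
$$\Psi_r(z):=r^{2s}(r+|z|)^{-N-2s}.$$
The symbols $\lesssim$ and $\approx$ hide constants that depend only on $N$, the exponents and $\Omega$.

\subsection*{Function spaces} For $t\in\R$, let $L^{t,p}(\RN):=(1-\Delta)^{-t/2}L^p(\RN)$, with norm $\|\cdot\|_{t,p}$. These spaces form a complex interpolation scale, and they are the Sobolev spaces when $t$ is an integer. For $\sigma>0$ one has $\|u\|_{t+\sigma,p}\approx\|u\|_{t,p}+\|(-\Delta)^{\sigma/2}u\|_{t,p}$. The space $\wL^{t,p}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $L^{t,p}(\RN)$, and $L^{t,p}(\Omega)$ is the space of restrictions to $\Omega$ with the quotient norm. By the Hahn--Banach theorem and reflexivity, $\wL^{t,p}(\Omega)$ and $L^{-t,p'}(\Omega)$ are dual to each other. Hence
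\begin{equation}\label{adj}
\A_{t,p}^*=\A_{2s-t,p'} .
\end{equation}

\section{Preliminary potential estimates and auxiliary tools}\label{s2}

\subsection{Preliminary potential estimates}
For an open set $U\subset\RN$, let $G_U$ be its Green function, set to zero off $U\times U$. Let $\omega_U^x$ be its $s$-harmonic measure, which is the Dirac mass at $x$ when $x\notin U$. The following facts are standard \cite{La,Book,BKK}.

The kernel $G_U$ is symmetric and increases with $U$, and $G_{\RN}(x,y)=k_{2s}(x-y)$. We have $\G_U\Ls\varphi=\varphi$ for $\varphi\in C_c^\infty(U)$. If $U\subset V$ and $f\ge0$, then
\begin{equation}\label{markov}
\G_Vf(x)=\G_Uf(x)+\int\G_Vf\,d\omega_U^x,\qquad \omega_V^x=\int\omega_V^z\,d\omega_U^x(z).
\end{equation}
The Ikeda--Watanabe formula states that, for $x\in U$,
\begin{equation}\label{IW}
d\omega_U^x(z)=\Big(\int_UG_U(x,y)\,\nu(y-z)\,dy\Big)dz\qquad\text{in }\RN\setminus\overline U .
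\end{equation}
Also, $\G_{B_R}1=c(R^2-|x|^2)_+^s$. If $U=B_R$ or $U=\RN\setminus\overline{B_R}$, and $x\in U$, then
\begin{equation}\label{riesz}
d\omega_U^x(z)=c\,\Big|\frac{R^2-|x|^2}{R^2-|z|^2}\Big|^s\frac{dz}{|x-z|^N}\qquad\text{on }\RN\setminus U .
\end{equation}
Finally we use the upper boundary Harnack estimate of \cite[Section 3]{BKK}. Let $W\subset B_r(x)$ be any open set containing $x$. Let $v\ge0$ vanish in $B_r(x)\setminus W$ and satisfy $v(z)=\int v\,d\omega_W^z$ in $W$. Then
\begin{equation}\label{bkk}
v(x)\le C(N,s)\,r^{-2s}\,\G_W1(x)\;(\Psi_r*v)(x).
\end{equation}

\begin{lemma}
Let $U$ be open, $f\ge0$, $u=\G_Uf$, $x\in U$ and $r>0$. With $C=C(N,s)$,
\begin{align}
u(x)&\le C\,h_U(x,r)\big(\Psi_r*u(x)+r^{2s}\|f\|_{L^\infty(B_r(x))}\big),\label{up}\\
\Psi_r*u(x)&\le C\,u(x)\qquad\text{if }B_r(x)\subset U.\label{low}
\end{align}
The second bound also holds for $u=G_U(\cdot,y)$.
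\end{lemma}

\begin{proof}
Let $W=U\cap B_r(x)$. By \eqref{markov}, $u=\G_Wf+v$ with $0\le v\le u$, and \eqref{bkk} applies to $v$. This gives \eqref{up}. For \eqref{low}, average the inequality $u(x)\ge\int u\,d\omega^x_{B_\rho(x)}$ over $\rho\in(0,r)$. When $x=0$ and $r=1$, the averaged density is at least $c\min\{|z|^{1-N},|z|^{-N-2s}\}\ge c\Psi_1(z)$, by \eqref{riesz}.
\end{proof}

\begin{lemma}\label{h}
For distinct $x,y\in\Omega$ and $0<r\le R$:
\begin{itemize}
\item[a)] $\min\{1,\delta(x)/r\}^{2s}\lesssim h(x,r)\lesssim1$;
\item[b)] $(r/R)^{2s}h(x,r)\le h(x,R)\lesssim h(x,r)$;
\item[c)] $G(x,y)\lesssim|x-y|^{2s-N}\,h(x,|x-y|)\,h(y,|x-y|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity in the domain gives a) and the first bound in b). The second one is \eqref{up} with $U=\Omega\cap B_R(x)$ and $f=R^{-2s}$. For c), let $r=|x-y|/2$ and let $f$ tend to the Dirac mass at $y$ in \eqref{up}. We get $G(x,y)\lesssim h(x,r)\,\G g(y)$ with $g=\Psi_r(x-\cdot)$. Since $g\le r^{-N}$ and $\G g\le I_{2s}g\lesssim r^{2s-N}$, a second use of \eqref{up} gives $\G g(y)\lesssim r^{2s-N}h(y,r)$. We conclude by b).
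\end{proof}

Note that \eqref{R} holds for every $t<\tau_\Omega(p)$, because $\delta<r$ in $B_r(\xi)$. By b) and a finite covering of $\partial\Omega$, the restriction $r\le1$ in \eqref{R} can be replaced by $r\le r_0$, for any $r_0>0$.

\subsection{Auxiliary tools}
Fix a Whitney family of balls $B_i=B_{r_i}(x_i)$, with $r_i=\delta(x_i)/100$, of bounded overlap and such that the balls $\frac12B_i$ cover $\Omega$. Fix a partition of unity $\eta_i\in C_c^\infty(\frac34B_i)$ on $\Omega$ with $|\nabla^k\eta_i|\le C_kr_i^{-k}$. For a distribution $f$ in $\Omega$ we write
$$f_i:=(\eta_if)(x_i+r_i\,\cdot).$$
Given an integer $k\ge1$, $\Pi_B$ is the $L^2(B)$-orthogonal projection onto the polynomials of degree less than $k$. We first recall Hardy's inequality.

\begin{lemma}\label{hardy}
Let $\Omega$ be a corkscrew set and $t>0$. If $u\in L^{t,p}(\RN)$ vanishes a.e. outside $\Omega$, then $\|\delta^{-t}u\|_{L^p(\Omega)}\lesssim\|u\|_{t,p}$.
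\end{lemma}

\begin{proof}
Take an integer $k>t$. Choose balls $B_i'\subset\RN\setminus\Omega$ of radius $\approx r_i$ at distance $\lesssim r_i$ from $B_i$, and set $Sv=\sum_i\eta_i(v-\Pi_{B_i'}v)$. Then $|Sv|\lesssim\mathcal Mv$, and Taylor's formula gives $|Sv|\lesssim\delta^k\mathcal M(\nabla^kv)$. By complex interpolation, $\|\delta^{-t}Sv\|_{L^p(\Omega)}\lesssim\|v\|_{t,p}$. Finally, $Su=u$ in $\Omega$.
\end{proof}

\begin{lemma}\label{loc}
If $\sigma<\tau_\Omega(p)-2s$, then $\sum_ir_i^{N-\sigma p}\|f_i\|_{\sigma,p}^p\lesssim\|f\|^p_{L^{\sigma,p}(\Omega)}$.
\end{lemma}

\begin{proof}
The left side depends only on $f|_\Omega$, so we may take $f\in L^{\sigma,p}(\RN)$. If $\sigma=-k$ is a nonpositive integer, write $f=\sum_{|\beta|\le k}\partial^\beta F_\beta$ with $\sum\|F_\beta\|_p\lesssim\|f\|_{-k,p}$. Then $\|f_i\|_{-k,p}\lesssim r_i^{-k-N/p}\sum_\beta\|F_\beta\|_{L^p(B_i)}$, which gives the estimate. Complex interpolation extends it to all $\sigma\le0$.

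Let now $\sigma>0$ and take an integer $k>\sigma$. The linear map $f\mapsto((f-\Pi_{B_i}f)_i)_i$ obeys the estimate at order $0$, and at order $k$ by Poincar\'e's inequality. So it does at order $\sigma$. As $\|(\Pi_{B_i}f)_i\|_{\sigma,p}\lesssim\fint_{B_i}|f|$, it remains to prove that
\begin{equation}\label{fp}
\|Vf\|_p\lesssim\|f\|_{\sigma,p},\qquad V:=\delta^{-\sigma}\one_\Omega .
\end{equation}
Pick $q>p$ with $2s+\sigma q/p<\tau_\Omega(p)$. By \eqref{R} and Lemma \ref{h}\,a), $\int_{B_r(\xi)}V^q\lesssim r^{N-\sigma q}$ for $\xi\in\partial\Omega$ and $r\le1$. Since $\int_\Omega\delta^{-N}=\infty$, this forces $\sigma q<N$. The bound then holds for all radii, and also for all centres, because $V\le r^{-\sigma}$ on a ball of radius $r$ whose double misses $\partial\Omega$. The Fefferman--Phong inequality \cite[Theorem 1]{SW} states that this condition on $V$, with $q>p$, implies $\|VI_\sigma g\|_p\lesssim\|g\|_p$. The Bessel kernel of order $\sigma$ is dominated by $k_\sigma$, and \eqref{fp} follows.
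\end{proof}

Two more known results will be needed. The first concerns the cones $\mathcal C_\theta=\{x_N>|x|\cos\theta\}$, $0<\theta<\pi$.

\begin{lemma}[\cite{BB,Mi}]\label{cone}
There is a continuous function $M_\theta$, homogeneous of degree $\beta(\theta)\in(0,2s)$, positive in $\mathcal C_\theta$ and zero elsewhere, such that $M_\theta(x)=\int M_\theta\,d\omega_W^x$ for all bounded open $W\subset\mathcal C_\theta$. The function $\beta$ is continuous and strictly decreasing, and $\beta(\frac\pi2)=s$. If $N=2$ and $s\ge\frac12$, then $\beta(\theta)\to s-\frac12$ as $\theta\to\pi$.
\end{lemma}

The second is Wolff's inequality \cite[Section 4.5]{AH}. For $0<\alpha<N/p'$ and a measure $\mu\ge0$,
\begin{equation}\label{wolff}
\|I_\alpha\mu\|_p^p\approx\sum_Qw_Q\,\mu(Q)^p,\qquad w_Q:=\ell_Q^{N-(N-\alpha)p}.
\end{equation}
The sum runs over all half-open dyadic cubes $Q$, and $\ell_Q$ is the side length.

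\section{The $s$--Green function near a rough boundary}\label{s3}

\noindent The first two lemmas hold in every bounded open set.

\begin{lemma}\label{weighted}
Assume \eqref{range}. Then, for all $a,b\ge0$,
$$\iint_{\Omega\times\Omega}\frac{G(x,y)}{\delta(x)^t\,\delta(y)^\alpha}\,b(x)\,a(y)\,dx\,dy\lesssim\|a\|_p\|b\|_{p'} .$$
\end{lemma}

\begin{proof}
Where $|x-y|\le\delta(x)/2$, we have $\delta(x)\approx\delta(y)$ and the kernel is $\lesssim\delta(x)^{-2s}|x-y|^{2s-N}$. Its integral in each variable is bounded, so Schur's test applies.

Let $S_n=\{x\in\Omega:2^{-n-1}<\delta(x)\le2^{-n}\}$. We split the remaining region into the pieces
$$2^{-j-1}<|x-y|\le2^{-j}=:r,\qquad x\in S_{j+k},\qquad y\in S_{j+l},$$
where $k,l\ge-2$ and $r\le2\diam\Omega$. In such a piece, $x$ and $y$ lie in a common ball $B=B_{4r}(\xi)$, with $\xi$ in a fixed maximal $r$-separated subset of $\partial\Omega$. Choose $\eps>0$ with $t+\eps<\tau_\Omega(p)$ and $\alpha+\eps<\tau_\Omega(p')$. By \eqref{R},
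$$\|h(\cdot,4r)\delta^{-t}\|_{L^p(B\cap S_{j+k})}\lesssim2^{-k\eps}r^{\frac Np-t},\qquad\|h(\cdot,4r)\delta^{-\alpha}\|_{L^{p'}(B\cap S_{j+l})}\lesssim2^{-l\eps}r^{\frac N{p'}-\alpha}.$$
By Lemma \ref{h}\,b), c) and H\"older's inequality, the part of the piece in $B\times B$ contributes at most
$$C\,2^{-(k+l)\eps}\,\|b\|_{L^{p'}(B\cap S_{j+k})}\,\|a\|_{L^p(B\cap S_{j+l})}.$$
For fixed $j$ the balls have bounded overlap, and the layers $S_n$ are disjoint. So, for fixed $k$ and $l$, the sum over $\xi$ and $j$ is $\lesssim2^{-(k+l)\eps}\|a\|_p\|b\|_{p'}$. It remains to sum over $k$ and $l$.
\end{proof}

\begin{lemma}\label{block}
Let $t\in\R$ and $f,g\in C^\infty(\RN)$. For all $i,j$,
$$\Big|\int\eta_ig\;\G[\eta_jf]\Big|\lesssim\|g_i\|_{-t,p'}\,\|f_j\|_{t-2s,p}\iint_{B_i\times B_j}G .$$
\end{lemma}

\begin{proof}
We use the usual smoothed mean value formula. Fix $0\le\psi\in C_c^\infty(1,2)$ with integral $1$. Let $\Gamma=\int\psi(\rho)G_{B_\rho}(0,\cdot)\,d\rho$, and let $\Phi$ be the density of $\int\psi(\rho)\,\omega^0_{B_\rho}\,d\rho$. By \eqref{riesz},
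$$\Phi(z)=c|z|^{1-N}\int_0^1\psi(\theta|z|)\,\theta^{2s}(1-\theta^2)^{-s}\,d\theta,$$
so $\Phi$ is smooth and $|\nabla^k\Phi|\le C_k\Psi_1$. The function $\Gamma=k_{2s}-k_{2s}*\Phi$ is nonnegative, integrable and supported in $B_2$. Since $\Ls(\Gamma*v)=v-\Phi*v$, we have
\begin{equation}\label{gamma}
\|\Gamma*v\|_{t,p}\lesssim\|v\|_{t-2s,p}.
\end{equation}
Put $\Gamma_r=r^{2s-N}\Gamma(\cdot/r)$ and $\Phi_r=r^{-N}\Phi(\cdot/r)$. If $x\in\Omega$ and $2r<\delta(x)$, then \eqref{markov} gives
$$G(x,y)=\Gamma_r(x-y)+\int\Phi_r(x-z)G(z,y)\,dz.$$
The statement is symmetric under $(t,p)\leftrightarrow(2s-t,p')$, so we may assume $r_j\le r_i$. We use the last identity once in each variable. On $B_i\times B_j$ this gives $G(x,y)=\Gamma_{r_i}(x-y)+K(x,y)$, where
$$K(x,y)=(\Phi_{r_i}*\Gamma_{r_j})(x-y)+\iint\Phi_{r_i}(x-z)\,G(z,w)\,\Phi_{r_j}(y-w)\,dz\,dw .$$
Let all derivatives fall on the factors $\Phi$. From $\Gamma_{r_j}(z-y)\le G(z,y)$ and \eqref{low} we obtain
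$$r_i^kr_j^l\,|\nabla_x^k\nabla_y^lK(x,y)|\le C_{k,l}\,G(x,y)\qquad\text{on }B_i\times B_j .$$
Rescale $B_i$ and $B_j$ to the unit ball. By Sobolev's embedding, each $C^k$ norm of the rescaled $K$ is $\lesssim\fint_{B_i}\fint_{B_j}G$. This gives the required bound for the contribution of $K$.

The term $\Gamma_{r_i}(x-y)$ vanishes on $B_i\times B_j$ unless $|x_i-x_j|\le4r_i$. In that case $r_j\approx r_i$, and by \eqref{gamma} and scaling it contributes $\lesssim r_i^{N+2s}\|g_i\|_{-t,p'}\|f_j\|_{t-2s,p}$. This suffices, because then $G\ge G_{100B_i}\gtrsim r_i^{2s-N}$ on $B_i\times B_j$.
\end{proof}

Next we show by hole filling that \eqref{R} is an open condition in corkscrew sets.

\begin{lemma}\label{open}
Let $\Omega$ be a corkscrew set. If \eqref{R} holds for some $t>0$, then $t<\tau_\Omega(p)$. Moreover, $\tau_\Omega(p)>\frac{2s}p$.
\end{lemma}

\begin{proof}
Fix $\xi\in\partial\Omega$ and $R\le1$. Let $u=R^{-2s}\G_{\Omega\cap B_{5R}(\xi)}1$ and $d\lambda=u^p\delta^{-tp}\one_\Omega\,dx$. Then $u\lesssim1$, and $h(\cdot,R)\le u$ in $\Omega\cap B_R(\xi)$.

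Let $\zeta\in\partial\Omega\cap B_{4R}(\xi)$ and $r\le R$. Take a ball of radius $\kappa r$ in $\Omega\cap B_r(\zeta)$, and let $B'$ be the concentric ball of half that radius. Put $\Lambda=\Psi_r*u(\zeta)+(r/R)^{2s}\lesssim1$. By \eqref{up}, $u\lesssim\Lambda\,h(\cdot,r)$ in $\Omega\cap B_r(\zeta)$. By \eqref{low} and comparison with the torsion function of a ball, $u\gtrsim\Lambda$ in $B'$. Thus \eqref{R} yields
\begin{equation}\label{hole}
\lambda(B_r(\zeta))\lesssim\Lambda^pr^{N-tp}\lesssim\lambda(B').
\end{equation}
Set $\rho_k=(\kappa/4)^kR$ and $E_k=\{x\in\Omega:\delta(x)<\rho_k,\ |x-\xi|<R+3\rho_k\}$. Cover $E_{k+1}$ by those balls $B_{\rho_k}(\zeta)$ that meet it, with $\zeta$ in a maximal $\frac{\rho_k}2$-separated subset of $\partial\Omega$. The corresponding balls $B'$ have bounded overlap and lie in $E_k\setminus E_{k+1}$. So \eqref{hole} gives $\lambda(E_1)\lesssim R^{N-tp}$ and $\lambda(E_{k+1})\le C\lambda(E_k\setminus E_{k+1})$. Therefore $\lambda(E_k)\lesssim(\frac C{C+1})^kR^{N-tp}$ for $k\ge1$. Summing over the layers $\{\rho_{k+1}\le\delta<\rho_k\}$, we get \eqref{R} with $t+\eps$ in place of $t$, for a small $\eps>0$.

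For the last assertion we check \eqref{R} with $tp=2s$. Let $U=\Omega\cap B_{2r}(\xi)$ and $V(x)=\int_{\RN\setminus\overline\Omega}\nu(x-z)\,dz$. The exterior balls give $V\gtrsim\delta^{-2s}$ in $\Omega$, and \eqref{IW} gives $\G_UV\le1$. As $h^p\lesssim h$,
$$\int_{\Omega\cap B_r(\xi)}h(\cdot,r)^p\delta^{-2s}\lesssim r^{-2s}\int_UV\,\G_U1=r^{-2s}\int_U\G_UV\lesssim r^{N-2s}.\eqno\qedhere$$
\end{proof}

The last lemma is a form of the upper square estimate in \cite{CFR}. We include a short proof, which uses translations in the manner of \cite{Sa,BN}.

\begin{lemma}\label{square}
Let $\Omega$ be a bounded Lipschitz domain. There is $r_0>0$ such that
$$\int_{\Omega\cap B_r(\xi)\cap\{\delta<\eps r\}}h(x,r)^2\,dx\lesssim\eps^{1+2s}r^N\qquad\text{for }\xi\in\partial\Omega,\ 0<r\le r_0,\ 0<\eps\le1 .$$
\end{lemma}

\begin{proof}
After a similarity, $\xi=0$, $r=1$, and $\Omega$ agrees in $B_3$ with the epigraph $D$ of an $M$-Lipschitz function. Let $B=B_1(10(1+M)e_N)$. Fix $0\le f\in C_c^\infty(B)$ with integral $1$, and put $u=\G_Df$. Then $u\lesssim1$ everywhere and $u\gtrsim1$ in $B$. So \eqref{markov} and \eqref{IW}, applied in $D\cap B_1(x)$, give $u(x)\gtrsim h(x,1)$ for $x\in D\cap B_1$.

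Write $v_\eps=v(\cdot-\eps e_N)$, $D_\eps=D+\eps e_N\subset D$ and $\Sigma=D\setminus\overline{D_\eps}$. Note that $\G_{D_\eps}f_\eps=u_\eps$. We integrate \eqref{markov}, for the pair $D_\eps\subset D$, against $f_\eps$. By \eqref{IW},
$$\int_\Sigma u(z)\int u_\eps(y)\,\nu(y-z)\,dy\,dz\le\int uf_\eps-\int u_\eps f=\int u\,(f_\eps-f_{-\eps})\lesssim\eps .$$
For $z\in\Sigma\cap B_1$, the inner integral is $\gtrsim\eps^{-2s}\Psi_\eps*u(z)$, and this is $\gtrsim\eps^{-2s}u(z)$ by \eqref{up}. Hence $\int_{\Sigma\cap B_1}u^2\lesssim\eps^{1+2s}$. The lemma follows, since $h\lesssim1$ and $\Sigma$ contains the points of $D\cap B_1$ with $\delta<\eps/(1+M)$.
\end{proof}

\section{The fractional Poisson problem: data in Bessel potential spaces}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Sufficiency.} Let $\Omega$ be any bounded open set and assume \eqref{range}. Given $f,g\in C_c^\infty(\RN)$, put
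$$a=\sum_jr_j^\alpha\|f_j\|_{t-2s,p}\one_{B_j},\qquad b=\sum_ir_i^t\|g_i\|_{-t,p'}\one_{B_i}.$$
We sum the estimate of Lemma \ref{block} over $i$ and $j$, and then apply Lemmas \ref{weighted} and \ref{loc}. The latter applies because $t-2s<\tau_\Omega(p)-2s$ and $-t<\tau_\Omega(p')-2s$. We obtain
$$\Big|\int g\,\G f\Big|\lesssim\iint\frac{G(x,y)\,b(x)\,a(y)}{\delta(x)^t\delta(y)^\alpha}\,dx\,dy\lesssim\|a\|_p\|b\|_{p'}\lesssim\|f\|_{L^{t-2s,p}(\Omega)}\|g\|_{L^{-t,p'}(\Omega)} .$$
By duality and density, $\G$ extends to a bounded operator from $L^{t-2s,p}(\Omega)$ to $\wL^{t,p}(\Omega)$. We have $\G\A_{t,p}\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$. By the symmetry of $G$, also $\A_{t,p}\G f=f|_\Omega$ for $f\in C_c^\infty(\RN)$. So the extension is the inverse of $\A_{t,p}$.

\textbf{Necessity.} Let $\Omega$ be a corkscrew set. By Lemma \ref{open}, applied to $p$ and to $p'$, the value $t_0=2s/p$ satisfies \eqref{range}. Suppose that $\A_{t,p}$ is an isomorphism. By \eqref{adj} it is enough to show that $t<\tau_\Omega(p)$, and we may assume $t>t_0$. Then $\wL^{t,p}(\Omega)\subset\wL^{t_0,p}(\Omega)$, so $\A_{t,p}^{-1}f=\A_{t_0,p}^{-1}f=\G f$ for smooth $f$.

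Let $\xi\in\partial\Omega$, $r\le1$ and $f=\chi((\cdot-\xi)/r)$, where $0\le\chi\in C_c^\infty(B_3)$ equals $1$ in $B_2$. We claim that
$$\|f\|_{L^{t-2s,p}(\Omega)}\lesssim r^{\frac Np+2s-t}.$$
For $t\ge2s$ this follows by scaling. For $t<2s$ it follows by duality, since Lemma \ref{hardy} gives $|\int f\varphi|\lesssim\|\delta^\alpha f\|_{L^p(\Omega)}\|\varphi\|_{\alpha,p'}$ for $\varphi\in C_c^\infty(\Omega)$. Now $\G f\ge r^{2s}h(\cdot,r)$ in $\Omega\cap B_r(\xi)$. By Lemma \ref{hardy} again,
\begin{equation}\label{nec}
r^{2s}\|h(\cdot,r)\delta^{-t}\|_{L^p(\Omega\cap B_r(\xi))}\lesssim\|\G f\|_{t,p}\lesssim r^{\frac Np+2s-t}.
\end{equation}
This is \eqref{R}, and Lemma \ref{open} gives $t<\tau_\Omega(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
\textbf{Upper bound.} By Rademacher's theorem, we may assume that $\partial\Omega$ is differentiable at $0\in\partial\Omega$, with inner normal $e_N$. Let $x\in B_{1/4}$ with $x_N>0$. For small $r$, the ball with centre $(x',\frac{x_N}2+\frac14)$ and radius $\frac14$ lies in $r^{-1}\Omega\cap B_1(x)$. Thus $h(rx,r)\gtrsim x_N^s$, while $\delta(rx)/r\to x_N$ as $r\to0$. If \eqref{R} holds, Fatou's lemma shows that $x_N^{(s-t)p}$ is integrable in a half ball. Hence $\tau_\Omega(p)\le s+\frac1p$.

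\textbf{Lower bounds.} Let $J(\eps)$ be the integral of $h(\cdot,r)^p$ over $\Omega\cap B_r(\xi)\cap\{\delta<\eps r\}$. Summing over dyadic values of $\eps$, we see that a bound $J(\eps)\lesssim\eps^{\sigma p}r^N$ for small $r$ implies $\tau_\Omega(p)\ge\sigma$.

If $p\le2$, we use that the set of integration has measure $\lesssim\eps r^N$. Lemma \ref{square} and H\"older's inequality give $J(\eps)\lesssim\eps^{1+sp}r^N$, as required.

If $p>2$, we combine the square estimate with pointwise decay, as in \cite{MY}. There is $\theta<\pi$ such that, in a ball of fixed radius around each $\zeta\in\partial\Omega$, the domain lies in a copy of $\mathcal C_\theta$ with vertex $\zeta$. Let $r$ be small and $\delta(x)<r$, and place the vertex $0$ at a boundary point nearest to $x$. By Lemma \ref{cone} and \eqref{IW},
$$h(x,r)\le r^{-2s}\G_{\mathcal C_\theta\cap B_{2r}}1(x)\lesssim r^{-\beta(\theta)}M_\theta(x)\lesssim(\delta(x)/r)^{\beta(\theta)}.$$
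With Lemma \ref{square} this gives $J(\eps)\lesssim\eps^{1+2s+(p-2)\beta(\theta)}r^N$, so
$$\tau_\Omega(p)\ge\frac{1+2s}p+\Big(1-\frac2p\Big)\beta(\theta).$$
We have $\beta(\theta)>0$, and $\beta(\theta)>s-\frac12$ when $N=2$. So the right side exceeds $t_\star(p)$. If $\Omega$ is $C^1$ or convex, every $\theta>\frac\pi2$ is allowed, and $\theta\to\frac\pi2$ gives $\tau_\Omega(p)\ge s+\frac1p$.

\textbf{The ranges.} Note that $2s-(s+\frac1{p'})=s+\frac1p-1$ and $2s-t_\star(p')=t_\star(p)-1$. Theorem \ref{main} now gives i) and the sufficiency in ii). The necessity in ii) follows from i), Proposition \ref{torsion}\,ii) and \eqref{adj}, because $\G1=\A_{t,p}^{-1}1\in L^{t,p}(\RN)$ whenever $\A_{t,p}$ is an isomorphism.
\end{proof}

\section{The fractional Poisson problem: data in Lebesgue spaces}\label{s5}

\noindent Functions on $\Omega$ are extended by zero. For $0\le f\in L^1(\RN)$, let
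$$\mu_f:=\int_{\RN}f(y)\,\omega_\Omega^y\,dy,\qquad\text{and write }\mu_E:=\mu_{\one_E}.$$
This is the balayage of $f$ onto $\RN\setminus\Omega$, see \cite[Chapters IV and V]{La}. Its mass is $\|f\|_1$. We have $I_{2s}\mu_f\le I_{2s}f$ everywhere, with equality in $\RN\setminus\Omega$ off a polar set, and $\G f=I_{2s}f-I_{2s}\mu_f$ a.e. Hence, for $0<t<2s$,
\begin{equation}\label{rep}
\Lt\G f=I_\alpha f-I_\alpha\mu_f\qquad\text{in the sense of distributions.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{leb}]
\textbf{Step 1: necessity.} The restrictions on $(t,p)$ follow from Proposition \ref{torsion}. Let $y\in\Omega$ and $0\ne\varphi\in C_c^\infty(B_1)$. Testing \eqref{CZ} with $f=\Ls[\varphi((\cdot-y)/\rho)]$ gives $\rho^{N/p-t}\lesssim\rho^{N/m-2s}$ for small $\rho$. This is the inequality in \eqref{S}. Suppose that equality holds and $m=1$, and let $f$ tend to the Dirac mass at $y$. Since $I_\alpha\mu_f$ stays bounded near $y$, \eqref{rep} and Fatou's lemma give $k_\alpha\in L^{N/(N-\alpha)}_{\rm loc}$, which is false.

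\textbf{Step 2: any open set, $tp<2s$.} Outside a large ball $B$ we have $|\Lt\G f(x)|\lesssim|x|^{-N-t}\|f\|_1$. Under \eqref{S}, $I_\alpha$ maps $L^m(\Omega)$ to $L^p(B)$. So it suffices to bound $Tf:=I_\alpha\mu_f$ in $L^p(B)$ for $f\ge0$.

As $\mu_f$ has mass $\|f\|_1$, the operator $T$ is of weak type $(1,\frac N{N-\alpha})$. For a measurable $E\subset\Omega$ we have $I_{2s}\mu_E\le I_{2s}\one_E\lesssim|E|^{2s/N}$, and so $\mu_E(B_\rho(x))\lesssim|E|^{2s/N}\rho^{N-2s}$. Hedberg's splitting of the potential at a radius $\rho$ gives
$$T\one_E\lesssim\inf_{\rho>0}\big(\rho^\alpha\mathcal M\mu_E+\rho^{-t}|E|^{2s/N}\big)\lesssim|E|^{\alpha/N}(\mathcal M\mu_E)^{1/p_0},\qquad p_0:=\frac{2s}t .$$
Thus $T$ is of restricted weak type $(m_0,p_0)$, where $\frac1{m_0}=\frac1{p_0}+\frac\alpha N<1$. By the Marcinkiewicz theorem \cite[Chapter V]{StW}, $T$ maps $L^m$ to $L^p$ when $\frac1m=\frac1p+\frac\alpha N$ and $\frac N{N-\alpha}<p<p_0$. The other pairs with \eqref{S} and $p<p_0$ follow from these bounds and the weak type bound, since $\Omega$ and $B$ have finite measure.

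\textbf{Step 3: any open set, $tp=2s$ and $p\ge2$.} We may assume that equality holds in \eqref{S} and that $f\ge0$ is bounded. Let $v=I_{2s}f$. Now $\alpha p'=2s$ and $w_Q=\ell_Q^{(2s-N)(p-1)}$. Since $p-1\ge1$, \eqref{wolff} gives
$$\|Tf\|_p^p\lesssim\int\sum_{Q\ni x}\big(\ell_Q^{2s-N}\mu_f(Q)\big)^{p-1}d\mu_f(x)\lesssim\int(I_{2s}\mu_f)^{p-1}d\mu_f\le\int v^{p-1}d\mu_f .$$
By Frostman's maximum principle, $I_{2s}(f\one_{\{v\le\lambda\}})\le\lambda$ everywhere. The choice $\lambda=v(x)/2$ gives the known inequality $v^{p-1}\le2^{p-1}I_{2s}(v^{p-2}f)$, cf.\ \cite{GV}. Therefore
$$\int v^{p-1}d\mu_f\lesssim\int v^{p-2}f\,I_{2s}\mu_f\le\int v^{p-1}f\le\|f\|_m\|v\|_{(p-1)m'}^{p-1}\lesssim\|f\|_m^p .$$
The last step is the Hardy--Littlewood--Sobolev inequality, as $\frac1{(p-1)m'}=\frac1m-\frac{2s}N$. This proves iii).

\textbf{Step 4: corkscrew sets, $t<\tau_\Omega(p)$.} Assume \eqref{S}. By Step 2 we may suppose $t\ge2s/p$, and then \eqref{range} holds by Lemma \ref{open}. Also $\frac1p+\frac\alpha N<1$, so Sobolev's embedding gives $L^m(\Omega)\subset L^{t-2s,p}(\Omega)$. Theorem \ref{main} and approximation by smooth data yield \eqref{CZ}. In view of Theorem \ref{lip}, this proves i) and ii).
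\end{proof}

For Theorem \ref{test} we need a boundary Harnack inequality for balayage measures. The averaging over radii in its proof is borrowed from \cite{BKK}.

\begin{lemma}\label{bal}
Let $A\subset B_\rho(\xi)$ be a Borel set, and let $0\le f\in L^1(\RN)$ vanish in $B_{4\rho}(\xi)$. Then
$$\mu_f(A)\le C(N,s)\,\rho^{-2s}\,(\Psi_\rho*\G f)(\xi)\;\mu_{B_{2\rho}(\xi)}(A).$$
\end{lemma}

\begin{proof}
We may take $\xi=0$ and $\rho=1$. Put $\Lambda=\Psi_1*\G f(0)$ and $v(z)=\omega_\Omega^z(A)$. For $1<R<2$, let $U=\Omega\setminus\overline{B_R}$ and $u=\G_Uf\le\G f$. The function $v$ vanishes outside $\Omega\cup B_1$. For $y\in U$, the measure $\omega_U^y$ does not charge $\partial B_R$, by \eqref{markov} and \eqref{riesz}. Hence \eqref{markov} and \eqref{IW} give
$$\mu_f(A)=\int_{B_R}v(z)\int_Uu(x)\,\nu(x-z)\,dx\,dz .$$
The torsion function of $B_{4R}\setminus\overline{B_R}$ is at most $C(|x|-R)^s$, see \cite{RS}. By \eqref{up}, $u(x)\le C\Lambda(|x|-R)^s$ in $U\cap B_3$. So the inner integral is at most $C\Lambda(R-|z|)^{-s}$. Averaging over $R\in(1,2)$, we get $\mu_f(A)\le C\Lambda\int_{B_2}v=C\Lambda\,\mu_{B_2}(A)$.
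\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
In i), sufficiency is Step 4 above. Conversely, \eqref{CZ} and the bound $\|\G f\|_p\lesssim\|f\|_m$ give \eqref{nec} for $f=\one_{B_{2r}(\xi)}$, and Lemma \ref{open} applies. Part iii) is proved in Appendix \ref{appB}. In ii), only the sufficiency of \eqref{T} needs a proof.

Assume \eqref{T}. As $m>1$, we have $\alpha<N/p'$ and $\|I_\alpha\one_B\|_p=c|B|^{1/m}$. So \eqref{rep} gives $\|I_\alpha\mu_B\|_p\lesssim|B|^{1/m}$ for all balls. For a dyadic cube $P$, let $P^*$ be the concentric ball of radius $6\diam P$. Define a sequence $e_P$, indexed by the dyadic cubes, by
$$e_P(Q):=|P|^{-1/m}\mu_{P^*}(Q)\ \text{ if }Q\subset P,\qquad e_P(Q):=0\ \text{ otherwise}.$$
By \eqref{wolff}, $\|e_P\|_{\ell^p(w)}\lesssim1$.

\textbf{Step 1: decay across scales.} We claim that there is $\eps>0$ such that
\begin{equation}\label{decay}
e_P(Q)\lesssim(\ell_{P'}/\ell_P)^\eps\,e_{P'}(Q)\qquad\text{whenever }Q\subset P'\subset P .
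\end{equation}
We may assume $\mu_{P^*}(Q)>0$. The measure $\mu_{P^*}$ is carried by $\RN\setminus\Omega$. It has a bounded potential, so it does not charge polar sets. Hence there is $\xi\in Q$ with $I_{2s}\mu_\Omega(\xi)=I_{2s}\one_\Omega(\xi)$. A Riesz potential is the limit of its averages at every point, so the averages of $\G1$ around $\xi$ tend to $0$.

Put $\rho_0=\diam P'$, $H(R)=R^{-N/m}\mu_{B_R(\xi)}(Q)$ and $u_R=\G\one_{B_R(\xi)}$. We have $B_{4\rho_0}(\xi)\subset P'^*$ and $P^*\subset B_{7\diam P}(\xi)$. So \eqref{decay} will follow from
\begin{equation}\label{H}
H(R)\lesssim(\rho_0/R)^\eps H(4\rho_0)\qquad\text{for }R\ge4\rho_0 .
\end{equation}
If $\rho\ge\rho_0$ and $R\ge4\rho$, Lemma \ref{bal} applied to the indicator of $B_R(\xi)\setminus B_{4\rho}(\xi)$ gives
\begin{equation}\label{step}
H(R)\le C(\rho/R)^{N/m}\big(1+\rho^{-2s}\Psi_\rho*u_R(\xi)\big)H(4\rho).
\end{equation}
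Since $u_R\lesssim R^{2s}$, we get $H(R)\lesssim(\rho_0/R)^{N/m-2s}H(4\rho_0)$. This proves \eqref{H} when $m<\frac N{2s}$.

Let now $m>\frac N{2s}$, so that $\gamma:=t-\frac Np=2s-\frac Nm\in(0,2s)$. By \eqref{T}, $u_R$ has a continuous representative. It vanishes at $\xi$, because $0\le u_R\le\G1$. Let $\varpi(\rho)=\sup_{|z|\le\rho}\|u_R(\cdot+z)+u_R(\cdot-z)-2u_R\|_\infty$. Jawerth's embedding $\dot F^t_{p,2}\subset\dot B^\gamma_{\infty,p}$ \cite{Jaw} and \eqref{T} give
$$\sum_{\rho\in2^{\mathbb Z}R}\big(\rho^{-\gamma}\varpi(\rho)\big)^p\lesssim\|\Lt u_R\|_p^p\lesssim R^{Np/m}.$$
Since $\Psi_\rho$ is even and $u_R(\xi)=0$, we have $\Psi_\rho*u_R(\xi)\lesssim\sum_{k\ge0}2^{-2sk}\varpi(2^k\rho)$. As $\gamma<2s$, the last display remains true with $\Psi_\rho*u_R(\xi)$ in place of $\varpi(\rho)$. So, for each integer $n\ge3$, some $\rho\in[4^{-n}R,2^{-n}R]$ satisfies
$$\rho^{-2s}\Psi_\rho*u_R(\xi)\lesssim n^{-1/p}(R/\rho)^{N/m}.$$
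If $R\ge4^n\rho_0$, then \eqref{step} gives $H(R)\le C(2^{-nN/m}+n^{-1/p})H(4\rho)$. Fix $n$ so that this factor is at most $\frac12$. We iterate until the radius lies in $[4\rho_0,4^n\rho_0)$, where $H\lesssim H(4\rho_0)$ by the bound after \eqref{step}. Each step divides the radius by at most $4^n$, so \eqref{H} holds with $\eps=\frac1{2n}$.

\textbf{Step 2: almost orthogonality.} Fix $q\in(m,p)$. We claim that, for all $c_P\ge0$,
\begin{equation}\label{orth}
\Big\|\sum_Pc_Pe_P\Big\|_{\ell^p(w)}\lesssim\|c\|_{\ell^q}.
\end{equation}
Let $g\ge0$ with $\sum_Qw_Qg(Q)^{p'}=1$. Put $S(P)=\sum_{Q\subset P}w_Qg(Q)^{p'}$. Let $P^+$ be a child of $P$ with the largest value of $S$, and put $d(P)=S(P)-S(P^+)$. With $\theta=q'/p'>1$,
$$S(P)^\theta-\sum_{P'\text{ child of }P}S(P')^\theta\ge S(P)\big(S(P)^{\theta-1}-S(P^+)^{\theta-1}\big)\ge\min\{1,\theta-1\}\,d(P)^\theta .$$
The left side telescopes, so $\sum_Pd(P)^\theta\lesssim1$.

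Set $P_0=P$ and $P_{n+1}=P_n^+$. For each $Q\subset P$ there is exactly one $n$ with $Q\subset P_n$ and $Q\not\subset P_{n+1}$. By \eqref{decay} and H\"older's inequality,
$$\sum_Qw_Q\,e_P(Q)\,g(Q)\lesssim\sum_{n\ge0}2^{-n\eps}d(P_n)^{1/p'}.$$
For each $n$ the map $P\mapsto P_n$ is injective. By Minkowski's inequality, the right side has bounded $\ell^{q'}$ norm as a function of $P$. Now \eqref{orth} follows by duality.

\textbf{Step 3: conclusion.} Let $0\le f\in L^m(\Omega)$ and $c_P=|P|^{-1/m'}\int_{P^*}f$. With $\sigma=\frac Nm-\frac Nq$,
$$\sum_Pc_P^q=\int\sum_{P\ni x}\Big(\ell_P^{\sigma-N}\int_{P^*}f\Big)^qdx\lesssim\|I_\sigma f\|_q^q\lesssim\|f\|_m^q .$$
Given $Q$, write $f=f\one_{Q^*}+\sum_{P\supsetneq Q}f\one_{P^*\setminus\check P^*}$, where $\check P$ is the child of $P$ that contains $Q$. We apply Lemma \ref{bal} to each term of the sum, with $\xi$ the centre of $\check P$ and $\rho=\diam\check P$. Since $\Psi_\rho*k_{2s}\lesssim\rho^{2s-N}$, we obtain
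$$\mu_f(Q)\lesssim|Q|^{1/m'}c_Q+\sum_Pc_P\,e_P(Q).$$
Note that $w_Q|Q|^{p/m'}=1$. So \eqref{wolff} and \eqref{orth} give $\|I_\alpha\mu_f\|_p\lesssim\|c\|_{\ell^p}+\|c\|_{\ell^q}\lesssim\|f\|_m$. By \eqref{rep}, this proves \eqref{CZ}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{torsion}}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $u=\G1$. In i) and ii) it suffices, by Lemma \ref{hardy}, to show that $\delta^{-t}u\notin L^p(\Omega)$. In a ball $u\approx\delta^s$, which proves i). For ii) we use the sectors and Cantor sets of \cite{MY}. We give the argument because we need it for all $t$.

\textbf{Case 1:} $N=2$ and $s\ge\frac12$. Choose $\theta$ with $\beta(\theta)+\frac2p<t$, and let $\Omega=\mathcal C_\theta\cap B_1$. By \eqref{bkk}, $M_\theta\lesssim u$ in $B_{1/2}$. By homogeneity, $|x|^{-t}M_\theta\notin L^p(B_{1/2})$, and $\delta(x)\le|x|$.

\textbf{Case 2:} $N>1+2s$. Now $tp>1+2s$, so there is $d\in(0,N-1-2s)$ with $N-d<tp$. Let $E$ be a compact Ahlfors $d$-regular subset of the unit ball of $\R^{N-1}$. For $M>1$, put
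$$\Omega=\{(x',x_N):|x'|<5,\ -M\dist(x',E)<x_N<5\}.$$
Let $\xi\in E\times\{0\}$, $\rho\le1$ and $\lambda\le\frac18$. Set $A_\rho=B_{\rho/2}(\xi+\rho e_N)$ and $W=B_{2\rho}(\xi)\setminus\overline{A_\rho}$, and let $x\in A_{\lambda\rho}$. By \eqref{IW}, $\omega_W^x(A_\rho)\ge2c_0$, with $c_0=c_0(N,s)>0$.

The set $K=B_{2\rho}(\xi)\setminus\Omega$ lies in $\{x_N\le0\}$, and it is covered by $CM^{d+1}$ balls of radius $\rho/M$ centred on $K$. As $k_{2s}$ is superharmonic, each of them has $\omega^x_{W\cap\Omega}$-measure at most $(2/(\lambda M))^{N-2s}$. So $\omega^x_{W\cap\Omega}(K)\le c_0$ once $M\ge M(\lambda)$. Then \eqref{markov} gives $\omega^x_{W\cap\Omega}(A_\rho)\ge c_0$, and hence $\inf_{A_{\lambda\rho}}u\ge c_0\inf_{A_\rho}u$.

It follows that $u\gtrsim c_0^k$ on $A_{\lambda^k}$, where $\delta\le2\lambda^k$. Varying $\xi$, we find $\gtrsim\lambda^{-kd}$ disjoint balls of this kind. Thus
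$$\int_\Omega u^p\delta^{-tp}\gtrsim\big(c_0^p\,\lambda^{N-d-tp}\big)^k\qquad\text{for all }k .$$
The right side is unbounded if $\lambda$ is small. This proves ii).

In iii) we may decrease $t$ and so assume $t<2s$. The hypothesis means that $\alpha p'<2s$, or that $\alpha p'=2s$ and $p'>2$. In both cases there is a compact set $K$ whose Bessel capacities satisfy $C_{\alpha,p'}(K)=0<C_{s,2}(K)$, see \cite[Sections 5.3 and 5.5]{AH}. In other words, $K$ is not polar, but no nonzero measure $\mu$ on $K$ has $I_\alpha\mu\in L^p_{\rm loc}$.

Let $B\supset K$ be an open ball and $\Omega=B\setminus K$. Suppose that $\mu_B(K)=0$. Then $u=\G_B1$ a.e., by \eqref{markov}, and $I_{2s}\one_B-I_{2s}\mu_B$ is continuous in $B$. So this function equals $\G_B1>0$ on $K$. But it vanishes on $K$ off a polar set, a contradiction. Hence $\mu_B(K)>0$, and \eqref{rep} shows that $\Lt u\notin L^p(\RN)$.
\end{proof}

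\section{The exceptional exponent}\label{appB}

\begin{proof}[Proof of Theorem \ref{test}\,iii)]
Here $tp=N$ and $\alpha>s$. We write $\mu_f^U$ for the balayage relative to an open set $U$, and $B$ denotes a ball of radius $r$. All the estimates below are invariant under similarities.

Let $U_\eps=B_1\setminus\overline{B_\eps}$ and $V_\eps=B_{2\eps}\setminus\overline{B_\eps}$, with $\eps<\frac18$. By \eqref{markov}, \eqref{riesz} and the bound $I_{2s}\mu_B^{V_\eps}(0)\le Cr^{2s}$,
$$\mu_B^{U_\eps}\le\mu_B^{B_1}+\mu_B^{V_\eps}+Cr^{2s}(\eps^2-|z|^2)^{-s}\one_{B_\eps}\,dz .$$
Theorem \ref{leb} applies to $B_1$ and $V_\eps$. The $L^p$ norm of $I_\alpha[(\eps^2-|z|^2)^{-s}\one_{B_\eps}]$ does not depend on $\eps$, and it is finite because $s<\alpha<N/p'$. Hence
\begin{equation}\label{unif}
\|I_\alpha\mu_B^{U_\eps}\|_p\le Cr^{2s}\qquad\text{uniformly in }\eps\text{ and }B.
\end{equation}
On the other hand, \eqref{markov} applied to $\G_{B_1}\one_{B_\eps}$ gives $\omega^y_{U_\eps}(\overline{B_\eps})\ge c(\eps/|y|)^{N-2s}$ for $2\eps<|y|<\frac12$. Let $f=|y|^{-2s}$ on this annulus and $f=0$ elsewhere. Then $\mu_f^{U_\eps}(\overline{B_\eps})\ge c\eps^{N-2s}|\log\eps|$, so
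\begin{equation}\label{blow}
\big\|I_\alpha\big(\mu_f^{U_\eps}|_{\overline{B_\eps}}\big)\big\|_p\ge c|\log\eps|,\qquad\text{whereas}\qquad\|f\|_m\le C|\log\eps|^{1/m}.
\end{equation}

Now let $\Omega=\bigcup_{j\ge10}\Omega_j$, with $\Omega_j=2^{-j}e_1+4^{-j}U_{1/j}$. On the hole of $\Omega_j$ we have $\mu_f^\Omega\ge\mu_f^{\Omega_j}$. So \eqref{blow} and \eqref{rep} show that \eqref{CZ} fails.

To check \eqref{T}, let $u=\G\one_B\le Cr^{2s}$. By \eqref{markov} and \eqref{IW}, $u=\sum_j\G_{\Omega_j}[\one_B+g_j]$, where
$$g_j(y)=\int_{\Omega\setminus\Omega_j}u(z)\,\nu(y-z)\,dz\le C(2^jr)^{2s}\qquad\text{for }y\in\Omega_j .$$
Balayage is monotone in the datum, so \eqref{rep} and \eqref{unif} give
$$\|\Lt u\|_p\le C\sum_{j:\,\Omega_j\cap B\ne\emptyset}\min\{r,4^{-j}\}^{2s}+C\sum_j(2^jr)^{2s}4^{-2sj}\le Cr^{2s}.$$
In the last step we used that $B$ meets at most one $\Omega_j$ with $4^{-j}>r$. As $|B|^{1/m}=cr^{2s}$, this is \eqref{T}.
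\end{proof}

\end{document}
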